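\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Khosla's Push-Forward Formula]
{Pinched Curves and Khosla's Push-Forward Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}^r_d}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}_{g,1}}
\newcommand{\Mi}{\mathcal{M}^{\mathrm{irr}}_{g,1}}
\newcommand{\Bp}{B_{\mathrm{point}}}
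\newcommand{\Bn}{B_{\mathrm{node}}}
\newcommand{\Bc}{B_{\mathrm{cusp}}}
\newcommand{\Be}{B_{\mathrm{ell}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{abstract}
  When the Brill--Noether number is zero, the space $\G$ of curves with
  a linear series is generically finite over the moduli space of
  pointed curves. We give a short proof of Khosla's formulas for the
  push-forwards of its three tautological divisor classes, including
  all boundary coefficients. The only enumerative step takes place on a
  $\PP^1$-bundle over the product of a curve and its Jacobian, where
  each of the required intersection numbers is a sum of two terms.
\end{abstract}

\maketitle

\section{Introduction}

Many effective divisors of small slope on $\Mb_g$ consist of curves on
which one of finitely many $\mathfrak g^r_d$'s has some special
property. Their classes are images of combinations of three tautological
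classes $\alpha,\beta,\gamma$ on the space $\G$ of curves with linear
series, together with classes from the base. Khosla \cite{K1,K2} found
the push-forwards of $\alpha,\beta,\gamma$ and used them to disprove the
slope conjecture in genus $21$.

The main step of his proof is a study of limit linear series on curves
with a varying tail of genus $2$. The fibers of $\G$ become
one-dimensional when the tail is attached at a Weierstrass point, and
their contribution is found by a second degeneration and Schubert
calculus. To restrict the push-forward to this family he also needs the
scheme structure of the space of limit linear series and a bound on its
dimension. Farkas \cite{F1} computes related classes on the test curves
of Harris and Mumford \cite{HM}, by identifying the components of the
space of limit linear series over them and applying the Harris--Tu
formula on $W^r_d$ of a curve of genus $g-1$. The formula for $\gamma$
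amounts to the class of the divisor of ramification points, which can
also be obtained from the theorem of Eisenbud and Harris \cite{EH3} on
pointed Brill--Noether divisors; see \cite[Section~4]{F1} and \cite{FT}.

We test instead on integral curves, obtained from a fixed curve $C$ of
genus $g-1$ by pinching a divisor of degree $2$ to a node or a cusp. Two
observations make the proof short. First, if the Jacobian of $C$ is
simple, then the generalized Jacobians of our test curves contain no
complete curves. The space of linear series is therefore finite and flat
near them, and there are no extra components or multiplicities to find.
Second, the Chern class that enters the Porteous formula is just
$e^\theta(1+\zeta)$, so the determinants can be expanded by hand. One
calculation covers both singularities and all three classes. Limit linear
series appear only in a set-theoretic Pl\"ucker count.

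Several ingredients are borrowed. The nodal and cuspidal families are the
test curves of \cite{HM} with their elliptic tails contracted as in
\cite{HH}, and Farkas \cite{F2} has recently used pseudo-stable test
curves in rank two. That only line bundles occur on the nodal family is
noted in \cite[Section~2]{F1}. The $\PP^1$-bundle is the presentation
scheme of \cite{AK2}. The use of flag curves to relate boundary
coefficients is due to Eisenbud and Harris \cite{EH2}, and is also a step
in \cite{K1}. None of the lemmas or divisor class computations of these
papers is assumed, apart from the contraction of \cite{HH}.

Section~\ref{sec:statement} recalls the definitions and states the
theorem. In Section~\ref{sec:families} we introduce the families, state
four lemmas about them, and deduce the theorem. The lemmas are proved in
Section~\ref{sec:proofs}.

\begin{notation}
  We work over $\mathbf C$, and Chow groups have rational coefficients.
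  We fix $g\ge1$, $r\ge0$, $d\ge1$ with $\rho=g-(r+1)(g-d+r)=0$, and put
  \[
    n=r+1,\qquad s=g-d+r,\qquad d'=2g-2-d .
  \]
  Thus $g=ns$ and $d=r(s+1)$, which forces $r,s\ge1$ and $g\ge2$. For any
  family of pointed curves, $\pi$ is the projection, $\sigma$ the marked
  section, and $\omega$ the relative dualizing sheaf.
\end{notation}

\section{The Push-Forward Formula}
\label{sec:statement}

\begin{defn}
  Let $\eta\colon\G\to\Mt$ be the space of linear series of \cite{K1},
  that is, the closure of the space of $\mathfrak g^r_d$'s on the generic
  curve. Here $\Mt$ is an open substack of $\Mb_{g,1}$ which contains the
  curves of compact type and the locus $\Mi$ of irreducible curves, and
  $\eta$ is proper and representable. The universal curve over $\G$
  carries a sheaf $\cL$, trivialized along $\sigma$, with a subbundle
  $\cV\subset\pi_*\cL$ of rank $n$. We use only the following features of
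  the construction.
  \begin{itemize}
  \item Over $\Mi$, the closure is taken in the moduli space of
    torsion-free sheaves of rank $1$ and degree $d$ with an
    $n$-dimensional space of sections, and $(\cL,\cV)$ is the universal
    pair.
  \item On a curve of compact type, $\cL$ is a line bundle of degree $d$
    on the marked component and $0$ on the others. A point of $\G$ gives
    a possibly crude limit linear series \cite{EH1}, whose line bundles
    are twists of $\cL$ and whose aspect on the marked component is
    $\cV$.
  \end{itemize}
  The tautological classes in $A^1(\G)$ are
  \[
    \alpha=\pi_*\bigl(c_1(\cL)^2\bigr),\qquad
    \beta=\pi_*\bigl(c_1(\cL)\,c_1(\omega)\bigr),\qquad
    \gamma=c_1(\cV).
  \]
\end{defn}

\begin{rmk}\label{rmk:pic}
  The complement of $\Mt$ has codimension at least $2$, so
  $A^1(\Mt)=A^1(\Mb_{g,1})$. For $g\ge3$ this group has the basis
  $\lambda,\psi,\delta_0,\dots,\delta_{g-1}$ \cite{Ha,AC}. For $i\ge1$,
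  the marked component of a general curve in $\delta_i$ has genus $i$.
\end{rmk}

\begin{thm}[Khosla]\label{thm:main}
  Set
  \[
    N=g!\prod_{i=0}^r\frac{i!}{(g-d+r+i)!},\qquad
    \xi=3(g-1)+\frac{(r-1)(g+r+1)(3g-2d+r-3)}{g-d+2r+1}.
  \]
  Then in $A^1(\Mt)$ we have
  \begin{align*}
    \frac{6(g-1)(g-2)}{dN}\,\eta_*\alpha
    &=6(gd-2g^2+8d-8g+4)\lambda+(2g^2-gd+3g-4d-2)\delta_0\\
    &\quad+6\sum_{i=1}^{g-1}(g-i)(gd+2ig-2id-2d)\delta_i-6d(g-2)\psi,\\
    \frac{2(g-1)}{dN}\,\eta_*\beta
    &=12\lambda-\delta_0+4\sum_{i=1}^{g-1}(g-i)(g-i-1)\delta_i
      -2(g-1)\psi,\\
    \frac{2(g-1)(g-2)}{N}\,\eta_*\gamma
    &=\bigl[-(g+3)\xi+5r(r+2)\bigr]\lambda
      +\frac16\bigl[(g+1)\xi-3r(r+2)\bigr]\delta_0\\
    &\quad+\sum_{i=1}^{g-1}(g-i)\bigl[i\xi+(g-i-2)r(r+2)\bigr]\delta_i
      -d(r+1)(g-2)\psi .
  \end{align*}
\end{thm}

\section{Test Families}
\label{sec:families}

We assume $g\ge3$ in all definitions and lemmas from here on. Genus $2$
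is treated directly in the proof of the theorem.

\subsection{Construction of the Families}

\begin{defn}
  Let $\cS$ be the stack of pairs $(X,p)$, where $X$ is an integral
  projective curve of arithmetic genus $g$ with at worst nodes and cusps,
  and $p$ is any point of $X$, possibly singular. This is an open
  substack of the universal pseudo-stable curve \cite{HH}. It is smooth,
  because the versal deformations of the node and the cusp have smooth
  total spaces. It contains $\Mi$ with complement of codimension $2$. It
  carries the classes $\lambda$, $\psi=\sigma^*c_1(\omega)$ and
  $\kappa=\pi_*\bigl(c_1(\omega)^2\bigr)$, and on $\Mi$ we have Mumford's
  relation $\kappa=12\lambda-\delta_0$.

  Let $U\subset\cS$ be the locus where $X$ has only finitely many
  torsion-free sheaves of rank $1$ and degree $d$ with $h^0\ge n$, and
  all of them are invertible with $h^0=n$. Let $W$ be the determinantal
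  locus $\{h^0\ge n\}$ in the relative $\Pic^d$ over $U$. The universal
  line bundle $\cL$, trivialized along $\sigma$, and the bundle
  $\cV=\pi_*\cL$ define classes $\alpha,\beta,\gamma$ on $W$. If $z$ is
  one of them, $z_U$ denotes its push-forward to $U$.
\end{defn}

Fix a very general curve $C$ of genus $g-1$. Its Jacobian is simple
\cite{Ko}, and by the Brill--Noether theorem \cite{GH},
\begin{equation}\label{eq:BN}
  h^0(M)\,h^1(M)\le g-1\qquad\text{for every line bundle $M$ on $C$.}
\end{equation}
Choose $y_0\in C$ so that $x-y_0$ is not torsion for any $x\ne y_0$. This
excludes only countably many points, since the difference map
$C\times C\to\Pic^0C$ has finite fibers off the diagonal. Fix another
point $p_0\in C$.

\begin{defn}
  We define three complete curves mapping to $\cS$. The family $\Bp$ is a
  fixed general curve of genus $g$ with a moving marked point.

  For the other two, let $B=C$ and let $x$ be the diagonal section of
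  $B\times C\to B$. Let $y$ be the constant section $y_0$ in the case of
  $\Bn$, and let $y=x$ in the case of $\Bc$. We put $\eps=0$ in the first
  case and $\eps=1$ in the second. Pinch the divisor $D=x+y$ to a
  section; that is, define $\nu\colon B\times C\to\cX$ by
  \[
    \cO_\cX=\{\phi\in\nu_*\cO_{B\times C}:\ \phi|_D\in\cO_B\}.
  \]
  The quotient $\nu_*\cO_{B\times C}/\cO_\cX=\cO_D/\cO_B$ is a line
  bundle on $B$, so $\cX\to B$ is flat and its formation commutes with
  base change. A fiber has a node if $x\ne y$ and a cusp if $x=y$. The
  marked point is $\nu(p_0)$.
\end{defn}

\begin{defn}
  We also use two kinds of pencils in $\Mb_{g,1}$. The family $\Be$ is
  obtained by attaching a general pencil of plane cubics, along a base
  point, to $(C,p_0)$ at $y_0$.

  For $3\le h\le g$, take $h$ distinct constant sections
  $q_0,\dots,q_{h-1}$ of $\PP^1\times\PP^1\to\PP^1$, and blow up the $h$
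  points where they meet the diagonal. Attach fixed elliptic curves along
  the diagonal and along $q_1,\dots,q_{h-1}$. If $h<g$, attach along
  $q_0$ a fixed $\PP^1$ bearing the marked point and $g-h$ elliptic
  tails. If $h=g$, let $q_0$ be the marked point. We call this family of
  flag curves $F_h$.
\end{defn}

\subsection{Linear Series on the Families}

\begin{lemma}\label{lem:flat}
  The locus $U$ is open and contains $\Bp$, $\Bn$ and $\Bc$. The map
  $W\to U$ is finite and flat of degree $N$, and it coincides with $\eta$
  over $U\cap\Mi$.
\end{lemma}

\begin{lemma}\label{lem:degrees}
  The classes $\alpha_U,\beta_U,\gamma_U$ have the following degrees.
  \[
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|ccc}
      &\alpha_U&\beta_U&\gamma_U\\ \hline
      \Bp&-2d^2N&-(2g-2)dN&-ndN\\
      \Bn&-dN(d'+3)/3&0&-N(\xi+3r)/6\\
      \Bc&-2dN(d'+2)&-2dN&-N(\xi+r)
    \end{array}
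  \]
\end{lemma}

\begin{lemma}\label{lem:vanishing}
  For $z=\alpha,\beta,\gamma$, put $t=d^2,\ (2g-1)d,\ \binom n2$
  respectively. Then $\eta_*z-Nt\psi$ has degree zero on $\Be$ and on
  every $F_h$.
\end{lemma}

\subsection{Degrees of the Standard Classes}

It is convenient to index boundary classes by the genus of the unmarked
side. Put $\delta'_h=\delta_{g-h}$ for $1\le h<g$, and $\delta'_g=-\psi$.

\begin{lemma}\label{lem:standard}
  The degrees of $(\lambda,\kappa,\psi)$ on $\Bp$, $\Bn$, $\Bc$ are
  respectively
  \[
    (0,\,0,\,2g-2),\qquad(1,\,2g-2,\,1),\qquad(4-2g,\,0,\,2).
  \]
  The class $u\lambda+v(12\lambda-\delta_0)+\sum_{j=1}^gb_j\delta'_j$ has
  degree $u-b_1$ on $\Be$, and degree
  \[
    (3-2h)b_1+(h-1)b_2+b_{h-1}-b_h
  \]
  on $F_h$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Suppose first that $g=2$, so that $(r,d,N,\xi)=(1,2,1,3)$. Every
  coefficient in the first and third formulas is zero. The only series is
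  the canonical one, so $c_1(\cL)=c_1(\omega)+Y-\pi^*\psi$, where $Y$ is
  the divisor of unmarked elliptic tails. Hence
  $\eta_*\beta=(12\lambda-\delta_0-\delta_1)+\delta_1-2\psi$, which is the
  second formula.

  Now let $g\ge3$, and let $z$ be $\alpha$, $\beta$ or $\gamma$. By
  Remark~\ref{rmk:pic} we can write
  \[
    \eta_*z=u\lambda+v(12\lambda-\delta_0)+w\psi
      +\sum_{h=1}^{g-1}b_h\delta'_h .
  \]
  Put $b_g=Nt-w$. Lemmas \ref{lem:vanishing} and \ref{lem:standard} give
  $b_1=u$, and a recursion which determines $b_3,\dots,b_g$ from $b_1$
  and $b_2$. The sequences $h$ and $h^2$ satisfy this recursion, so they
  span its solutions. Therefore
  \begin{equation}\label{eq:bh}
    b_h=\frac{h(g-h)}{g-1}\,u+\frac{h(h-1)}{g(g-1)}\,b_g .
  \end{equation}

  By Lemma~\ref{lem:flat} we have $z_U=u\lambda+v\kappa+w\psi$ on
  $U\cap\Mi$. The same holds on $U$, as the complement has codimension at
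  least $2$. By Lemmas \ref{lem:degrees} and \ref{lem:standard}, the
  family $\Bp$ now gives $w$, then $\Bc$ gives $u$, and then $\Bn$ gives
  $v$. Let $A$ be the factor in front of $\eta_*z$ in the theorem. Using
  $nd=r(g-1)+r(r+2)$ for the last column, we find
  \[
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|ccc}
      &\alpha&\beta&\gamma\\ \hline
      Aw&-6d(g-2)&-2(g-1)&-nd(g-2)\\
      Au&6gd'&0&(g-1)\xi-r(r+2)\\
      Av&3(g-2)-(g+4)d'&1&\frac12r(r+2)-\frac16(g+1)\xi\\
      Ab_g&6dg(g-2)&4g(g-1)&g(g-2)r(r+2)
    \end{array}
  \]
  The coefficients of $\lambda$, $\delta_0$, $\psi$ in $\eta_*z$ are
  $u+12v$, $-v$, $w$, and that of $\delta_i$ is given by \eqref{eq:bh}
  with $h=g-i$. These are the coefficients in the theorem.
\end{proof}

\section{Proofs of the Lemmas}
\label{sec:proofs}

Let $J=\Pic^dC$, and let $\cP$ be the Poincar\'e bundle on $C\times J$
which is trivial on $\{p_0\}\times J$.

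\begin{proof}[Proof of Lemma \ref{lem:flat}]
  The relative compactified Jacobian is proper over $\cS$ \cite{AK1}. By
  semicontinuity, $U$ is open and $W\to U$ is finite. So $W$ has the
  expected codimension $ns=g$ in the smooth stack $\Pic^d$. It is
  therefore Cohen--Macaulay \cite[Theorem~14.4]{Fu}, and hence flat over
  the smooth stack $U$. A general curve lies in $U$, and its fiber
  consists of $N$ reduced points \cite[Chapter~V]{ACGH}. Thus $W$ has
  degree $N$ and is the closure of its generic fiber. Since $h^0=n$ on
  $W$, a line bundle in $W$ carries a unique linear series of dimension
  $r$, and so $W=\G$ over $U\cap\Mi$.

  It remains to show that a fiber $X$ of $\Bn$ or $\Bc$ lies in $U$. Let
  $F$ be torsion-free of rank $1$ and degree $d$ on $X$ with
  $h^0(F)\ge n$, so that $h^1(F)\ge s$. If $F$ is not invertible, then it
  is the direct image of a line bundle on $C$, contrary to \eqref{eq:BN}.
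  If $F$ is invertible and $h^0(F)>n$, we get the same contradiction from
  $\mathfrak mF$, where $\mathfrak m$ is the ideal of the singular point.

  The sheaves $F$ therefore form a complete subscheme of $\Pic^dX$, and
  it suffices to show that a smooth connected complete curve $T$ has no
  nonconstant map to $\Pic^dX$. Suppose it has one. The fibers of
  $\Pic^dX\to J$ are affine, so the composite $\phi\colon T\to J$ is
  nonconstant. As $J$ is simple, $\phi^*\colon\Pic^0J\to\Pic^0T$ has a
  finite kernel $H$, which is reduced since we are in characteristic
  zero. The bundle $\cP$ defines an Abel--Jacobi embedding
  $C\hookrightarrow\Pic^0J$. Its pull-back to $C\times T$ descends to
  $X\times T$, so its restriction to $D\times T$ comes from $T$. This
  means that the subscheme $D=x+y$ of $C$ lies in a coset of $H$. Hence
  $x\ne y$ and $x-y$ is torsion, contrary to the choice of $y_0$.
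\end{proof}

For the next proof we recall the formulas of Porteous
\cite[Theorem~14.4]{Fu} and Harris--Tu \cite{HT}. Let $E^0\to E^1$ be a
map of vector bundles on a smooth projective variety $P$, with
$\operatorname{rk}E^0-\operatorname{rk}E^1=n-s$. Suppose that the kernel
has dimension at most $n$ at every point, and that the determinantal
scheme $\Gamma$ where it has dimension $n$ is of codimension $ns$. Let
$\cV$ be the kernel bundle on $\Gamma$, and put $c_k=c_k(E^1-E^0)$ and
\[
  \Delta(l_1,\dots,l_n)=\det(c_{l_i-n+j})_{1\le i,j\le n}.
\]
Then in the cohomology of $P$,
\begin{equation}\label{eq:porteous}
  \begin{aligned}
    {}[\Gamma]&=\Delta(s+n-1,\,s+n-2,\dots,s),\\
    -c_1(\cV)\cap[\Gamma]&=\Delta(s+n,\,s+n-2,\dots,s).
  \end{aligned}
\end{equation}
Both are Gysin formulas for the Grassmann bundle of $n$-planes in $E^0$,
in which $\Gamma$ is the zero scheme of a regular section. In particular
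$\Gamma$ need not be smooth.

\begin{proof}[Proof of Lemma \ref{lem:degrees}]
  By flatness, the degree of $z_U$ on a family $B$ is the degree of $z$
  on the curve $\Gamma=W\times_UB$. For $B=\Bp$, this curve is $N$ copies
  of $B$, one for each $L\in W^r_d(B)$. On such a copy
  $\cL=L^{-1}\boxtimes L$ and $\cV=L^{-1}\otimes H^0(L)$. This gives the
  first row.

  Now let $B$ be $\Bn$ or $\Bc$, and let $m=x\cdot y$, which is $1$ or
  $4-2g$ respectively. The direct image of $\cP|_{D\times J}$ is a bundle
  $\cE$ of rank $2$ on $B\times J$. Let $P\to B\times J$ be the
  $\PP^1$-bundle of its rank-one quotients, and let
  $\zeta=c_1(\cO_P(1))$. On $\cX\times_BP$ consider the sheaf
  \[
    \cF=\ker\bigl(\nu_*\cP\to\cE\to\cO_P(1)\bigr),
  \]
  where the last two sheaves are placed on the singular section. It is
  flat over $P$, with torsion-free fibers of rank $1$ and degree $d$. A
  line bundle on a pinched curve is the same as a line bundle $M$ on $C$
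  together with a line in $M|_D$ which generates it over $\cO_D$, and
  likewise in families. So the open subset of $P$ over which $\cF$ is
  invertible is $\Pic^d(\cX/B)$. There $\cF$ is the universal bundle,
  trivialized along $\sigma$, and $\nu^*\cF=\cP$. By
  Lemma~\ref{lem:flat}, $h^0(\cF)<n$ outside this subset. Thus
  \eqref{eq:porteous} applies to our curve $\Gamma$, with $E^0\to E^1$ a
  complex representing $R\pi_*\cF$.

  On $B\times J=C\times J$, let $f$ be the class of a fiber over $B$, let
  $\theta$ be the theta class, and let $\ell=c_1(\cP)$. By
  \cite[Chapter~VIII, \S2]{ACGH} we have $c(-R\pi_*\cP)=e^\theta$ and
  \[
    \ell f=0,\qquad\ell^2=-2f\theta,\qquad
    \int f\theta^{g-1}=(g-1)!,\qquad\int\ell\theta^{g-1}=d\,(g-1)!.
  \]
  Since $R\pi_*\cF=R\pi_*\cP-\cO_P(1)$ in $K$-theory, it follows that
  \begin{equation}\label{eq:chern}
    c(E^1-E^0)=e^\theta(1+\zeta).
  \end{equation}
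  We may compute $\alpha$ and $\beta$ after pulling back by $\nu$, and
  $\nu^*\omega=K_C(D)$. So on $\Gamma$, numerically,
  \begin{equation}\label{eq:ab}
    \alpha=-2\theta,\qquad\beta=(1+\eps)\ell .
  \end{equation}

  The Chern roots of $\cE$ are $\ell-mf$ and $\eps\ell$. Hence
  $1,\zeta,\zeta^2,\zeta^3$ push forward to
  \[
    0,\qquad1,\qquad(1+\eps)\ell-mf,\qquad-2(1+2\eps)f\theta
  \]
  on $B\times J$, and higher powers push forward to zero. Write
  $\langle\,\cdot\,\rangle=\frac1{(g-1)!}\int_P$ and $I=(1+\eps)d-m$.
  Then
  \begin{equation}\label{eq:numbers}
    \begin{aligned}
      \langle\zeta^2\theta^{g-1}\rangle&=I,&\qquad
      \langle\zeta^3\theta^{g-2}\rangle&=-2(1+2\eps),\\
      \langle\ell\zeta\theta^{g-1}\rangle&=d,&
      \langle\ell\zeta^2\theta^{g-2}\rangle&=-2(1+\eps),
    \end{aligned}
  \end{equation}
  and all other numbers $\langle\zeta^k\theta^{g+1-k}\rangle$ and
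  $\langle\ell\zeta^k\theta^{g-k}\rangle$ vanish.

  We next expand the determinants \eqref{eq:porteous} by linearity in the
  rows. By \eqref{eq:chern}, the row with index $l_i$ is the
  corresponding row for $e^\theta$, plus $\zeta$ times the row for
  $e^\theta$ with index lowered to $l_i-1$. The determinants for
  $e^\theta$ are given by Vandermonde's formula
  \[
    \det\Bigl(\frac1{(l_i-n+j)!}\Bigr)
    =\frac{\prod_{i<j}(l_i-l_j)}{\prod_il_i!},
  \]
  so a term survives only if its indices remain distinct.

  In the first determinant, the lowered rows must be the last $k$, for
  some $k\le n$. The indices are then $s+n-1,\dots,s-1$ with $s+k-1$
  omitted, and we obtain
  \[
    (g-1)!\,[\Gamma]=\sum_ka_k\zeta^k\theta^{g-k},\qquad
    a_k=\frac Ng\binom nk\,s(s+1)\cdots(s+k-1).
  \]
  In particular
  \[
    a_1=N,\qquad a_2=\tfrac12dN,\qquad a_3=\tfrac16dN(n-2)(s+2).
  \]
  Write $(g-1)!$ times the second determinant as
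  $\sum_ka'_k\zeta^k\theta^{g+1-k}$. Here we lower either the first row
  and the last $k-1$ rows, or, if $k<n$, the last $k$ rows. For
  $1\le k\le n$ this gives
  \[
    a'_k=a_{k-1}+\frac{(n+1)(n-k)}{(n+s)(n-k+1)}\,a_k
    =\frac{a_k}{n+s}\Bigl(n+\frac k{s+k-1}\Bigr).
  \]
  The last expression is also valid for $k>n$, where $a_k=a'_k=0$.

  Combining these expansions with \eqref{eq:ab} and \eqref{eq:numbers},
  and using $(n-2)(s+2)=2d-g-2$, we get
  \begin{align*}
    \deg\alpha&=-2\bigl[a_2I-2(1+2\eps)a_3\bigr]
      =-dN\bigl[I-\tfrac23(1+2\eps)(2d-g-2)\bigr],\\
    \deg\beta&=(1+\eps)\bigl[a_1d-2(1+\eps)a_2\bigr]=-\eps(1+\eps)dN,\\
    \deg\gamma&=-\bigl[a'_2I-2(1+2\eps)a'_3\bigr]
      =-\frac{rN}{6(n+s)}\bigl[3(g+n+2)I-2(1+2\eps)Q\bigr],
  \end{align*}
  where $Q=(n-2)(s+1)(g+2n+3)$. We have $I=d-1$ on $\Bn$ and
  $I=2(d+g-2)$ on $\Bc$, which gives the entries for $\alpha$ and
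  $\beta$.

  To express $\deg\gamma$ through $\xi$, substitute $g=ns$ and
  $d=(n-1)(s+1)$. The definition of $\xi$ becomes
  \[
    (n+s)\xi=3(ns-1)(n+s)+n(n^2-4)(s^2-1)=rR,
  \]
  with $R=(n+1)(ns^2+3s-n)$. The two remaining entries now follow from
  \begin{align*}
    Q&=(n^2-2n)s^2+(3n^2-3n-6)s+2n^2-n-6,\\
    3(g+n+2)(d-1)&=(3n^2-3n)s^2+(6n^2-3n-6)s+3n^2-12\\
      &=2Q+R+3(n+s),\\
    (g+n+2)(d+g-2)&=(2n^2-n)s^2+(3n^2-2)s+n^2-n-6\\
      &=Q+R+(n+s).\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vanishing}]
  We begin with $\Be$, on which $\psi$ has degree zero. By
  \cite[Theorem~1.1 and Section~3]{HH}, every family of stable curves of
  genus $g\ge3$ has a morphism to a flat family of curves with nodes and
  cusps, compatible with base change, which contracts each elliptic tail
  to a cusp and is an isomorphism elsewhere. Let $M'\subset\Mb_{g,1}$ be
  the open substack of curves which consist of an irreducible marked
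  component and at most one elliptic tail, and whose contraction lies in
  $U$. Contraction defines a morphism $\tau\colon M'\to U$. By
  Lemma~\ref{lem:flat}, $\Be$ lies in $M'$, and $\tau$ maps it to a
  point. So it is enough to show that $\eta_*z=\tau^*z_U$ on $M'$. For
  this we may discard the reducible curves not of compact type, which
  have codimension $2$.

  The stacks $\G$ and $\tau^*W$ are then proper over $M'$, and they agree
  over the irreducible curves. Let $Z$ be the closure of the graph of
  this identification; it is proper and birational over both. The stable
  curve over $Z$ carries two pairs $(\cL,\cV)$, one from each side, which
  agree over the irreducible curves. Both line bundles are trivialized
  along $\sigma$ and have degree $0$ on the tails. They are isomorphic,
  because the relative Picard scheme of a fixed multidegree is separated
  over curves of compact type. The two subbundles $\cV$ agree on a dense
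  open set, hence everywhere. The two dualizing sheaves differ by a
  divisor of tails, and this does not affect $\beta$, since $\cL$ has
  degree $0$ on them. Thus the two classes $z$ have the same pull-back to
  $Z$. Pushing forward to $M'$ and using the flatness of $W\to U$, we get
  $\eta_*z=\tau^*z_U$.

  Now consider a limit linear series on a fiber of $F_h$, with marked
  point $p$. Suppose the fiber has $k$ rational components. By the
  Pl\"ucker formula, the aspect on each of them has total ramification
  weight $n(d-r)=gr$. At each node, the weights of the two aspects add up
  to at least $gr$. On an elliptic tail with node $q$, the vanishing
  sequence at $q$ is at most $(d-r-1,\dots,d-2,d)$, since a line bundle
  of degree $1$ has only one section. The weight on the tail is thus at
  most $gr-r$, with equality only if the line bundle of the aspect is
  $\cO(dq)$. Summing over the rational components gives
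  \[
    k\cdot gr\ \ge\ (k-1)gr+g\cdot r+(\text{weight at }p).
  \]
  So the weight at $p$ is zero, and equality holds on every tail. Hence
  $\cL$ is trivial on the tails and is isomorphic to $\cO(dp)$ on the
  whole fiber.

  Let $T$ be any smooth complete curve mapping to $\G\times_{\Mt}F_h$.
  Over $T$ the bundle $\cL(-d\sigma)$ is trivial on the fibers, and $\cL$
  is trivial along $\sigma$, so $c_1(\cL)=d(\sigma+\pi^*\psi)$. This
  gives $\alpha=d^2\psi$ and $\beta=(2g-1)d\psi$. As $\cV$ is unramified
  along $\sigma$, it maps isomorphically to the bundle of $r$-jets of
  $\cL$ there, and so $\gamma=\binom n2\psi$. Thus $z-t\psi$ has degree
  zero on every $1$-cycle of $\G\times_{\Mt}F_h$.

  Finally, the map $j\colon F_h\to\Mt$ has smooth source and target, so
  it has a refined Gysin map $j^!$. This commutes with proper
  push-forward, flat pull-back and Chern classes \cite[Chapter~6]{Fu},
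  \cite{Vi}. As $\cL$ is invertible over curves of compact type, we
  conclude that
  \[
    \deg j^*(\eta_*z-Nt\psi)=\deg\bigl((z-t\psi)\cap j^![\G]\bigr)=0,
  \]
  whatever the $1$-cycle $j^![\G]$ may be.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:standard}]
  The degrees on $\Bp$ are clear. On the pinched families, the equality
  $\lambda=c_1(R\pi_*\cO_\cX)$ and the definition of $\cO_\cX$ give
  \[
    \deg\lambda=-\deg(\cO_D/\cO_B)=x\cdot y .
  \]
  From $\nu^*\omega=K_C(D)$ we get $\deg\psi=1+\eps$ and
  $\deg\kappa=(K_C+x+y)^2$. The stated values follow from
  $K_C\cdot x=-x^2=2g-4$.

  On $\Be$ the classes $\lambda,\delta_0,\delta'_1$ have the familiar
  degrees $1,12,-1$ of a pencil of cubics, and the other $\delta'_j$ have
  degree zero.

  On $F_h$ we have $\lambda=\delta_0=0$. After the blow-up, the diagonal
  has self-intersection $2-h$ and each $q_i$ has self-intersection $-1$.
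  The $h$ sections carrying tails therefore contribute $3-2h$ to
  $\delta'_1$, and $q_0$ contributes $-1$ to $\delta'_h$; for $h=g$ this
  says that $\deg\psi=1$. The singular fibers at $q_1,\dots,q_{h-1}$
  contribute $1$ each to $\delta'_2$, and the singular fiber at $q_0$
  contributes $1$ to $\delta'_{h-1}$.
\end{proof}

\end{document}
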